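\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Omint}{\Omega^{\rm int}}
\newcommand{\Omext}{\Omega^{\rm ext}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inr}{inr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Trace and extension for nonlocal Dirichlet problems]{A short proof of the trace and extension theorem for nonlocal Dirichlet problems}
\author{Claude}
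\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 47G20, 35D30}
\keywords{Nonlocal Dirichlet problem, exterior data, trace theorem, extension operator}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dyda and Kassmann that describes the admissible exterior data for nonlocal Dirichlet problems on thick domains. The extension is a single weighted average, and its energy estimates all come from one identity. No sums over Whitney cubes occur. We also show that the original statement needs two corrections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and $0<s<1$. The model problem behind this note is
\[
(-\Delta)^s u=0 \quad\text{in }\Omega,\qquad u=f \quad\text{on }\Omega^c=\R^d\setminus\Omega .
\]
For $A,B\subset\R^d$ and $0<p<\infty$ put
\[
\cE^{s,p}_{A,B}(u)=\int_A\int_B\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\,dx .
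\]
The variational treatment of the problem in \cite{FKV} starts from an extension $u$ of $f$ with $\cE^{s,2}_{\Omega,\R^d}(u)<\infty$. So one has to settle the following.

\medskip
\noindent\textbf{Question:} Which functions on $\Omega^c$ have an extension of finite energy $\cE^{s,p}_{\Omega,\R^d}$, and can the extension be chosen linearly?
\medskip

Dyda and Kassmann \cite{DK} answered this by means of the quantity
\[
|f|^{s,p}_{A,B}=\int_A\int_B\frac{|f(x)-f(y)|^p}{q(x,y)^{d+sp}}\,dy\,dx,
\qquad q(x,y)=|x-y|+\delta_x+\delta_y,
\]
where $\delta_x=\dist(x,\partial\Omega)$. Let $\Omext_R=\{x\in\Omega^c:\delta_x<R\}$, and let $\inr(D)$ be the supremum of the radii of balls contained in $D$. Interior and exterior thickness are recalled in Section~\ref{sec:prelims}; bounded Lipschitz domains have both properties.

\begin{thm}\label{thm:answer}
Let $\Omega$ be an open, interior thick and exterior thick set with $|\partial\Omega|=0$, and suppose that $\inr(\Omega)<\infty$ or $\inr(\Omega^c)=\infty$. Let $R=\infty$ if $\inr(\Omega)=\infty$, and let $R\in(0,\infty)$ be arbitrary otherwise. For $1\le p<\infty$ there is $c=c(d,p,\Omega,R)$ such that the following holds for all $0<s<1$.
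\begin{enumerate}
\item[(a)] Every measurable $f:\R^d\to\R$ satisfies
\[
|f|^{s,p}_{\Omext_R,\Omega^c}\le\frac cs\,\cE^{s,p}_{\Omega,\Omega^c}(f).
\]
\item[(b)] There is a linear extension operator $\ext$ on $L^1_{loc}(\Omega^c)$, independent of $s$ and $p$, such that
\[
\frac sc\,|f|^{s,p}_{\Omext_R,\Omega^c}
\le(1-s)\,\cE^{s,p}_{\Omega,\Omega}(\ext f)+\cE^{s,p}_{\Omega,\Omega^c}(\ext f)
\le\frac cs\,|f|^{s,p}_{\Omext_R,\Omega^c}.
\]
\end{enumerate}
\end{thm}

This is \cite[Theorem 3]{DK} with two corrections, both of which are necessary.
\begin{itemize}
\item In \cite{DK} the trace seminorm is taken over $\Omega^c\times\Omega^c$. If $\inr(\Omega)=\infty$ or $\inr(\Omega^c)<\infty$, we can choose $R$ with $\Omext_R=\Omega^c$, and nothing changes. In the remaining case that version of (a) can fail, already for a ball (Example~\ref{ex:tail}). The correction, with $R=1$, is given in a footnote to the introduction of \cite{GK}.
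\item In \cite{DK} the factor $1-s$ multiplies both energies in (b), and the constants are claimed to be uniform as $s\to1^-$. The upper bound in that form follows from (b). The lower bound holds for each fixed $s$, but the two bounds cannot both be uniform (Example~\ref{ex:factor}).
\end{itemize}

The proof in \cite{DK} pairs Whitney cubes on the two sides of $\partial\Omega$, in the tradition of Jones \cite{Jones}. It glues averages over the cubes by a partition of unity, and it estimates multiple sums of cubes according to their relative position. Grube and Kassmann \cite{GK} also use Whitney cubes. For bounded Lipschitz domains they obtain a different trace norm, which recovers the classical one as $s\to1^-$; we do not treat that refinement. For $p=2$ one can instead extend by the Poisson kernel \cite{BGPR,GH}, which relies on the potential theory of the operator.

Here we attach a smooth bump $w_z$ in $\Omega$ to each exterior point $z$, and we set
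\[
u(x)=\frac1{W(x)}\int w_z(x)f(z)\,\frac{dz}{\delta_z^d},\qquad W(x)=\int w_z(x)\,\frac{dz}{\delta_z^d}.
\]
For $x\in\Omega$ and every $y\in\R^d$, inside $\Omega$ or not, this gives
\[
W(x)\bigl(u(x)-u(y)\bigr)=\int\bigl(w_z(x)-w_z(y)\bigr)\bigl(f(z)-u(y)\bigr)\frac{dz}{\delta_z^d}.
\]
On the right, $x$ appears only in the bump. Integrating in $x$ therefore bounds the interior energy by the energy across the boundary, and the latter by the trace seminorm. Differentiating in $x$ gives the limit case $s=1$, for which \cite{DK} invokes the Bourgain--Brezis--Mironescu theorem.

Several ingredients are borrowed. Averaging over a region on the other side of the boundary is the idea of \cite{DK}, and so is passing through a point of that region in the trace estimate. Normalized weighted averages are familiar from Shepard's interpolation \cite{Shepard} and from the nonlocal Neumann condition \cite{DRV}. Gudayol \cite{Gudayol} replaced Whitney's sums by an integral operator in the extension of differentiable functions. The simplification offered here lies in the choice of weights and in the use of the identity above. No result of these papers is used in the proof.

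Section~\ref{sec:setup} contains the detailed trace and extension statements and the two examples. Section~\ref{sec:prelims} contains the geometry, and the proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Setup and detailed results}\label{sec:setup}

We always assume that $\Omega$ is open, that $\Omega$ and $\Omega^c$ have positive measure, and that $|\partial\Omega|=0$. For $0<r\le\infty$ let $\Omint_r=\{x\in\Omega:\delta_x\le r\}$. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $d$, $p$, $\Omega$ and the parameters $R,N,K,\beta$ below. They do not depend on $s\in(0,1]$, on $r$, or on the functions and points involved.

\begin{thm}\label{thm:norm}
Let $\Omega$ be interior thick and $0<p<\infty$. Let $0<R\le\infty$, with $R<\infty$ unless $\inr(\Omega)=\infty$. Then, for measurable $f$ and $0<s\le1$,
\[
\cE^{s,p}_{\Omega,\Omega^c}(f)\lesssim|f|^{s,p}_{\Omega\cup\Omext_R,\,\Omega^c}\lesssim\frac1s\,\cE^{s,p}_{\Omega,\Omega^c}(f).
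\]
\end{thm}

For $R=\inr(\Omega)$ this is the seminorm inequality of \cite[Theorem 5]{DK}, whose proof also uses $|\partial\Omega|=0$.

\begin{thm}\label{thm:extension}
Let $\Omega$ be exterior thick, with $\inr(\Omega)<\infty$ or $\inr(\Omega^c)=\infty$, and let $N\ge1$. There is a linear operator $\ext$ on $L^1_{loc}(\Omega^c)$ such that $u=\ext f$ has the following properties.
\begin{enumerate}
\item[(a)] We have $u=f$ on $\Omega^c$ and $u\in C^\infty(\Omega)$. If $f$ has a limit at a point of $\partial\Omega$, then $u|_\Omega$ has the same limit there.
\item[(b)] For $1\le p<\infty$, $0<r\le\infty$ and measurable $B\subset\Omega^c$, with a constant independent of $B$,
\begin{align}
\cE^{s,p}_{\Omint_r,B}(u)&\lesssim|f|^{s,p}_{\Omext_{r/N},B},&&0<s\le1,\label{e:int-ext}\\
\cE^{s,p}_{\Omint_r,\Omint_r}(u)&\lesssim\frac1{s(1-s)}\,|f|^{s,p}_{\Omext_{r/N},\Omext_{r/N}},&&0<s<1,\label{e:int-int}\\
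\int_{\Omint_r}|\nabla u|^p\,dx&\lesssim|f|^{1,p}_{\Omext_{r/N},\Omext_{r/N}}.\label{e:grad}
\end{align}
\item[(c)] If $1\le p<\infty$ and $\beta\in\R$, or if $p=\infty$ and $\beta=0$, then
\[
\|u\|_{L^p(\Omega,(1+|x|)^\beta dx)}\lesssim\|f\|_{L^p(\Omext_{\inr(\Omega)},(1+|x|)^\beta dx)}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Since $|u|^{s,p}_{A,B}\le\cE^{s,p}_{A,B}(u)$, the case $N=1$ contains all of \cite[Theorem 8]{DK}. The global estimates stated there follow by taking $r=\infty$ and splitting $\R^d$ into $\Omega$ and $\Omega^c$. Inequality \eqref{e:int-ext} is free of the factor $1/s$ that appears in \cite{DK}. Inequality \eqref{e:grad} is the limit case \cite[Corollaries 4 and 9]{DK}, here without a Lipschitz assumption and including $p=1$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:answer}]
Part (a) is contained in Theorem~\ref{thm:norm}. Applied to $\ext f$, it gives the lower bound in (b). For the upper bound take $r=\inr(\Omega)$ and $N\ge1$ with $r/N\le R$. Then $\Omint_r=\Omega$ and $\Omext_{r/N}\subset\Omext_R$. Now add \eqref{e:int-ext} with $B=\Omega^c$ to $1-s$ times \eqref{e:int-int}.
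\end{proof}

The next two examples justify the corrections and play no part in the proofs. In both, $\Omega=B_1$, where $B_t$ is the ball of radius $t$ about the origin.

\begin{example}\label{ex:tail}
Let $f(x)=(1+|x|)^a$ with $\max(0,s-d/p)<a<s<1$. Since $f$ is Lipschitz and $a<s$, the energy $\cE^{s,p}_{\Omega,\R^d}(f)$ is finite. For large $t$, the region $t<|x|<2t$, $3t<|y|<4t$ contributes at least a constant times $t^{d+ap-sp}$ to $|f|^{s,p}_{\Omega^c,\Omega^c}$. Hence $|f|^{s,p}_{\Omega^c,\Omega^c}=\infty$.
\end{example}

\begin{example}\label{ex:factor}
Let $f\in L^p(B_3\setminus B_2)$, extended by zero to $\R^d$. Uniformly in $s\in[\frac12,1)$,
\[
|f|^{s,p}_{\Omega^c,\Omega^c}\asymp|f|^{s,p}_{\Omext_R,\Omega^c}\asymp\cE^{s,p}_{\Omega,\R^d}(f)\asymp\|f\|_p^p .
\]
Suppose that a linear extension operator $T$, independent of $s$, satisfies $(1-s)\cE^{s,p}_{\Omega,\R^d}(Tf)\asymp\|f\|_p^p$ for all these $f$ and $s$. The function $Tf-f$ vanishes outside $B_1$, and the map $f\mapsto Tf-f$ is bounded into $W^{t,p}(\R^d)$ for every $t\in[\frac12,1)$. For $s<t$, bounded sets of $W^{t,p}(\R^d)$ with supports in a fixed ball are precompact in $W^{s,p}(\R^d)$. So the map is compact into $W^{s,p}(\R^d)$ and cannot be bounded below. Thus for each $s$ there are $f_n$ with $\|f_n\|_p=1$ and $\cE^{s,p}_{\Omega,\R^d}(Tf_n-f_n)\to0$. It follows that $\limsup_n\cE^{s,p}_{\Omega,\R^d}(Tf_n)\lesssim1$. This gives $1\lesssim1-s$, which is false as $s\to1^-$.
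\end{example}

\section{Preliminary results}\label{sec:prelims}

We call $\Omega$ and $U=\R^d\setminus\overline\Omega$ the two \emph{sides} of $\partial\Omega$. The function $x\mapsto\delta_x$ is $1$-Lipschitz, and the ball $B(x,\delta_x)$ lies on the same side as $x$. A segment from $\Omega$ to $\Omega^c$ meets $\partial\Omega$, so
\begin{equation}\label{e:cross}
\delta_x+\delta_y\le|x-y|\le q(x,y)\le2|x-y|\qquad(x\in\Omega,\ y\in\Omega^c).
\end{equation}

\subsection{Thickness}
Cubes are needed only to read the hypothesis. For $D=\Omega$ or $D=U$, let $\wh(D)$ be a Whitney decomposition of $D$ \cite[VI.1]{Stein}. Its cubes cover $D$ and satisfy $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$.

\begin{defn}[\cite{DK}, after \cite{Triebel}]
The set $\Omega$ is \emph{interior thick} if for each $M>0$ there is $C$ with this property: every $Q\in\wh(U)$ with $\diam Q<M\inr(\Omega)$ has a partner $\widetilde Q\in\wh(\Omega)$ such that
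\[
C^{-1}\diam Q\le\diam\widetilde Q\le C\diam Q,\qquad\dist(Q,\widetilde Q)\le C\dist(Q,\partial\Omega).
\]
It is \emph{exterior thick} if the same holds with $\Omega$ and $U$ exchanged. Note that $\inr(U)=\inr(\Omega^c)>0$.
\end{defn}

If $x\in Q$ and $x'\in\widetilde Q$, then $\diam Q\le\delta_x\le5\diam Q$. Hence $\delta_{x'}\ge\delta_x/(5C)$ and $|x-x'|\le(1+2C)\delta_x$. Put $X=U\cap\Omext_R$ in the setting of Theorem~\ref{thm:norm}, and $X=\Omega$ in the setting of Theorem~\ref{thm:extension}. In both cases the assumption on the inner radii lets us choose one $M$ that is admissible for all cubes meeting $X$. After enlarging $C\ge1$ we obtain:
\begin{equation}\label{e:thick}
\begin{gathered}
\text{for each $x\in X$ there is a point $x'$ on the other side}\\
\text{with}\quad|x-x'|\le C\delta_x\quad\text{and}\quad\delta_{x'}\ge\delta_x/C .
\end{gathered}
\end{equation}
This is all that we use of thickness.

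\subsection{Averaging regions}
On $\R^d\setminus\partial\Omega$ let $d\mu(z)=\delta_z^{-d}\,dz$. For $N,K\ge1$ and $x\notin\partial\Omega$ define
\[
A_x=A_x(N,K)=\{z\text{ on the side opposite to }x:\ N\delta_z<\delta_x,\ |x-z|<K\delta_z\},
\]
and let $A^z=\{x:z\in A_x\}$. By \eqref{e:cross},
\begin{equation}\label{e:chain}
\delta_z<\delta_x\le|x-z|<K\delta_z\qquad\text{whenever }z\in A_x .
\end{equation}

\begin{lem}\label{lem:upper}
For $x,z\notin\partial\Omega$ and $y\in\R^d$ we have $\mu(A_x)\lesssim1$, $|A^z|\lesssim\delta_z^d$, and
\begin{equation}\label{e:transfer}
\int_{A^z}\frac{dx}{q(x,y)^{d+sp}}\lesssim\frac{\delta_z^d}{q(z,y)^{d+sp}} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:chain}, $A_x\subset B(x,K\delta_x)$ and $\delta_z>\delta_x/K$ on $A_x$, while $A^z\subset B(z,K\delta_z)$. This gives the first two bounds. For $x\in A^z$ we have $q(z,y)\le|x-z|+q(x,y)\le(K+1)q(x,y)$, which gives the third.
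\end{proof}

\begin{lem}\label{lem:lower}
Assume \eqref{e:thick}. For each $N\ge1$ there is $K$ such that $\mu(A_x(N,K))\gtrsim1$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $\rho=\delta_x/(2CN)$, so that $\rho<\delta_{x'}$. The segment from $x'$ to $x$ meets $\partial\Omega$, so it has a first point $x^*$ with $\delta_{x^*}=\rho$. This point is still on the side of $x'$. Every $z\in B(x^*,\rho/2)$ lies on that side and satisfies
\[
\rho/2<\delta_z<3\rho/2<\delta_x/N,\qquad|x-z|\le C\delta_x+\rho/2<(4C^2N+1)\delta_z .
\]
So for $K=4C^2N+1$ the set $A_x(N,K)$ contains this ball, whose $\mu$-measure is at least $3^{-d}|B_1|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:proof1}

By \eqref{e:cross}, $|f|^{s,p}_{\Omega,\Omega^c}\asymp\cE^{s,p}_{\Omega,\Omega^c}(f)$. Since $|\partial\Omega|=0$, it remains to bound $|f|^{s,p}_{X,\Omega^c}$ for $X=U\cap\Omext_R$. Take $A_x\subset\Omega$ from Lemma~\ref{lem:lower} with $N=1$. Averaging the triangle inequality over $A_x$, we get for $x\in X$ and $y\in\Omega^c$
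\[
|f(x)-f(y)|^p\lesssim\int_{A_x}|f(x)-f(z)|^p\,d\mu(z)+\int_{A_x}|f(z)-f(y)|^p\,d\mu(z).
\]
Divide by $q(x,y)^{d+sp}$, integrate over $X\times\Omega^c$, and call the two resulting terms $I_1$ and $I_2$.

In $I_1$ we integrate first in $y$. Since $\int_{\R^d}(|h|+\delta_x)^{-d-sp}\,dh\lesssim s^{-1}\delta_x^{-sp}$, relation \eqref{e:chain} gives
\[
I_1\lesssim\frac1s\int_X\int_{A_x}\frac{|f(x)-f(z)|^p}{\delta_x^{sp}\,\delta_z^d}\,dz\,dx\lesssim\frac1s\,\cE^{s,p}_{\Omega,\Omega^c}(f).
\]
In $I_2$ we integrate first in $x$. By \eqref{e:transfer},
\[
I_2\le\int_\Omega\int_{\Omega^c}\frac{|f(z)-f(y)|^p}{\delta_z^d}\int_{A^z}\frac{dx}{q(x,y)^{d+sp}}\,dy\,dz\lesssim\cE^{s,p}_{\Omega,\Omega^c}(f).
\]
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:extension}}\label{sec:proof2}

Let $K$ be given by Lemma~\ref{lem:lower} for $X=\Omega$, with $N+2$ in place of $N$. Put $L=K+2$. From now on $A_x$ means $A_x(N,L)$, and $A^z$ is the corresponding set. Observe that
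\begin{equation}\label{e:layer}
A_x\subset\Omext_{r/N}\qquad\text{for }x\in\Omint_r .
\end{equation}

\subsection{Definition of the extension}
Fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. For $z\in U$ let $w_z$ be the convolution of $\delta_z^{-d}\eta(\cdot/\delta_z)$ with the indicator function of
\[
S_z=\{v\in\Omega:\ \delta_v>(N+1)\delta_z,\ |v-z|<(K+1)\delta_z\}.
\]
Then $w_z(x)$ is jointly measurable, $0\le w_z\le1$, and $|\partial^\alpha w_z|\le\|\partial^\alpha\eta\|_1\,\delta_z^{-|\alpha|}$. Moreover, $w_z(x)=1$ if $B(x,\delta_z)\subset S_z$, and $w_z(x)=0$ if this ball misses $S_z$. Therefore $w_z=0$ on $\Omega^c$, and
\begin{equation}\label{e:sandwich}
\ind_{A_x(N+2,K)}(z)\le w_z(x)\le\ind_{A_x}(z)\qquad(x\in\Omega,\ z\in U).
\end{equation}
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $W(x):=\int_Uw_z(x)\,d\mu(z)\asymp1$ on $\Omega$. We define $u=\ext f$ by $u=f$ on $\Omega^c$ and
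\[
u(x)=\frac1{W(x)}\int_Uw_z(x)f(z)\,d\mu(z),\qquad x\in\Omega .
\]

\subsection{Proof of part (a)}
When $x$ stays in a compact subset of $\Omega$, the sets $A_x$ stay in a compact subset of $U$, by \eqref{e:chain}. So we may differentiate under both integrals any number of times, and $u\in C^\infty(\Omega)$. For $\xi\in\partial\Omega$, the value $u(x)$ is an average of $f$ over $A_x\subset B(\xi,(L+1)|x-\xi|)$. This proves the claim about limits.

\subsection{The basic identity}
For every $y\in\R^d$,
\[
\int_Uw_z(y)\bigl(f(z)-u(y)\bigr)\,d\mu(z)=0 .
\]
For $y\in\Omega$ this is the definition of $u(y)$, and for $y\in\Omega^c$ we have $w_z(y)=0$. Hence, for $x\in\Omega$ and $y\in\R^d$,
\begin{equation}\label{e:identity}
W(x)\bigl(u(x)-u(y)\bigr)=\int_U\bigl(w_z(x)-w_z(y)\bigr)\bigl(f(z)-u(y)\bigr)\,d\mu(z).
\end{equation}
The integrand vanishes outside $A_x\cup A_y$ if $y\in\Omega$, and outside $A_x$ if $y\in\Omega^c$. These sets have bounded $\mu$-measure, so H\"older's inequality yields
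\begin{equation}\label{e:key}
|u(x)-u(y)|^p\lesssim\int_U|w_z(x)-w_z(y)|^p\,|f(z)-u(y)|^p\,\frac{dz}{\delta_z^d}.
\end{equation}

\subsection{Proof of part (b), formula \eqref{e:int-ext}}
Let $x\in\Omint_r$ and $y\in B$, so that $w_z(y)=0$ and $u(y)=f(y)$. By \eqref{e:key}, \eqref{e:sandwich}, \eqref{e:layer} and \eqref{e:cross},
\[
\cE^{s,p}_{\Omint_r,B}(u)\lesssim\int_{U\cap\Omext_{r/N}}\int_B\frac{|f(z)-f(y)|^p}{\delta_z^d}\int_{A^z}\frac{dx}{q(x,y)^{d+sp}}\,dy\,dz .
\]
Now apply \eqref{e:transfer}.

\subsection{Proof of part (b), formula \eqref{e:int-int}}
We use the standard decay estimate for a bump function,
\begin{equation}\label{e:bump}
\int_{\R^d}\frac{|w_z(x)-w_z(y)|^p}{|x-y|^{d+sp}}\,dx\lesssim\frac1{s(1-s)}\,\frac{\delta_z^d}{|y-z|^{d+sp}} .
\end{equation}
To verify it, recall that $w_z$ vanishes outside $B(z,L\delta_z)$. If $|y-z|\ge2L\delta_z$, then $w_z(y)=0$ and $|x-y|\ge|y-z|/2$ on that ball, so \eqref{e:bump} holds. If $|y-z|<2L\delta_z$, the integral is at most a constant times
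\[
\int_{\R^d}\frac{\min(1,|h|/\delta_z)^p}{|h|^{d+sp}}\,dh=\frac{d\,|B_1|}{p\,s(1-s)}\,\delta_z^{-sp},
\]
and \eqref{e:bump} holds again.

For $x,y\in\Omint_r$, only $z\in\Omext_{r/N}$ contribute to \eqref{e:key}. Divide \eqref{e:key} by $|x-y|^{d+sp}$, integrate in $x$ using \eqref{e:bump}, and then integrate in $y$. The result is
\[
\cE^{s,p}_{\Omint_r,\Omint_r}(u)\lesssim\frac1{s(1-s)}\int_{\Omint_r}\int_{\Omext_{r/N}}\frac{|u(y)-f(z)|^p}{|y-z|^{d+sp}}\,dz\,dy .
\]
The last double integral is the left side of \eqref{e:int-ext} with $B=\Omext_{r/N}$. This proves \eqref{e:int-int}.

\subsection{Proof of part (b), formula \eqref{e:grad}}
Differentiating \eqref{e:identity} in $x$ at $x=y\in\Omega$ gives
\[
W(y)\nabla u(y)=\int_U\nabla w_z(y)\bigl(f(z)-u(y)\bigr)\,d\mu(z).
\]
If $z\notin A_y$, then $w_z$ attains its minimum $0$ at $y$, so $\nabla w_z(y)=0$. If $z\in A_y$, then $|\nabla w_z(y)|\lesssim\delta_z^{-1}$ and $\delta_z\asymp|y-z|$. By H\"older's inequality,
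\[
|\nabla u(y)|^p\lesssim\int_{A_y}\frac{|u(y)-f(z)|^p}{|y-z|^{d+p}}\,dz .
\]
Integrate over $\Omint_r$ and use \eqref{e:layer}, followed by \eqref{e:int-ext} with $s=1$ and $B=\Omext_{r/N}$.

\subsection{Proof of part (c)}
The value $u(x)$ is an average of $f$ over $A_x\subset\Omext_{\inr(\Omega)}$, which settles the case $p=\infty$. Let $p<\infty$. For $z\in A_x$ we have $|x-z|<L\min(\delta_x,\delta_z)$. Since $\delta_v\le\dist(0,\partial\Omega)+|v|$ for all $v$, it follows that $1+|x|\asymp1+|z|$. Jensen's inequality and Fubini's theorem now give
\[
\int_\Omega|u(x)|^p(1+|x|)^\beta\,dx\lesssim\int_{U\cap\Omext_{\inr(\Omega)}}|f(z)|^p(1+|z|)^\beta\,\frac{|A^z|}{\delta_z^d}\,dz ,
\]
and $|A^z|\lesssim\delta_z^d$ by Lemma~\ref{lem:upper}.\qed

\begin{thebibliography}{99}

\bibitem{BGPR}
K.~Bogdan, T.~Grzywny, K.~Pietruska-Pa{\l}uba and A.~Rutkowski,
\emph{Extension and trace for nonlocal operators},
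J. Math. Pures Appl. \textbf{137} (2020), 33--69.

\bibitem{DRV}
S.~Dipierro, X.~Ros-Oton and E.~Valdinoci,
\emph{Nonlocal problems with Neumann boundary conditions},
Rev. Mat. Iberoam. \textbf{33} (2017), 377--416.

\bibitem{DK}
B.~Dyda and M.~Kassmann,
\emph{Function spaces and extension results for nonlocal Dirichlet problems},
J. Funct. Anal. \textbf{277} (2019), 108134. Statements are quoted from arXiv:1612.01628.

\bibitem{FKV}
M.~Felsinger, M.~Kassmann and P.~Voigt,
\emph{The Dirichlet problem for nonlocal operators},
Math. Z. \textbf{279} (2015), 779--809.

\bibitem{GH}
F.~Grube and T.~Hensiek,
\emph{Robust nonlocal trace spaces and Neumann problems},
arXiv:2209.04397.

\bibitem{GK}
F.~Grube and M.~Kassmann,
\emph{Robust nonlocal trace and extension theorems},
Anal. PDE \textbf{18} (2025), 2367--2414; arXiv:2305.05735.

\bibitem{Gudayol}
J.~Gudayol,
\emph{Extension theorems of Whitney type by the use of integral operators},
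arXiv:math/9803016.

\bibitem{Jones}
P.~W.~Jones,
\emph{Quasiconformal mappings and extendability of functions in Sobolev spaces},
Acta Math. \textbf{147} (1981), 71--88.

\bibitem{Shepard}
D.~Shepard,
\emph{A two-dimensional interpolation function for irregularly-spaced data},
Proc. 23rd ACM National Conference (1968), 517--524.

\bibitem{Stein}
E.~M.~Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem{Triebel}
H.~Triebel,
\emph{Function spaces and wavelets on domains},
European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
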